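\documentclass{revtex4}
\usepackage{amssymb,amsmath,bm}
\newcommand{\D}{\mathsf{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Laser Ranging to the Moon: a complete classification of the unobservable post-Newtonian terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} {\it Coordinate-dependent terms in the relativistic equations of motion cannot be measured by Lunar Laser Ranging (LLR). We prove the converse for point masses in the first post-Newtonian approximation. The model admits arbitrary velocity-dependent pair forces, an infinite-dimensional family of static many-body forces, violations of the equivalence principle, and independent coefficients in the light time. For $N\ge4$ bodies with any positive masses, and for almost every barycentric orbit, a change of the model can be absorbed in a refit of the Earth-Moon range if and only if it is a gauge transformation. For $N=3$ there is exactly one further family, which expresses conservation of energy. For a general parameterized metric with body-dependent coefficients and $N\ge3$, the known $2N$ coordinate parameters are the only degeneracy. In particular, the gravitomagnetic coefficients of each body have gauge-invariant parts that are determined by one arc of the lunar range, even when all other coefficients are free. The results concern exact data and do not estimate the attainable precision.}

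\section*{Lunar Laser Ranging}

LLR records one number at each epoch, the proper time taken by a light pulse to reach the Moon and return. This record is compared with a model that contains the masses and initial conditions of the bodies of the solar system and many relativistic terms. To interpret the fit one must know which changes of these terms leave the record unchanged.

One half of the answer is known. Coordinate transformations change the equations of motion and the light time, but not the observable \cite{brum}. This freedom was analyzed for Earth satellites in \cite{bk,dsx} and for the Earth-Moon system by Kopeikin and Xie \cite{kx}. Kopeikin \cite{k09} wrote the Einstein-Infeld-Hoffmann (EIH) equations with two coordinate parameters, $\lambda_C$ and $\nu_C$, for each body, and concluded that LLR cannot determine them. He observed that the gravitomagnetic terms depend on $\lambda_C$, and left their measurability to a future analysis that would include light propagation.

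The other half has been studied for selected parameters. Nordtvedt \cite{nord} calculated the main relativistic range signals. Murphy, Nordtvedt and Turyshev \cite{mnt} attributed signals of about six meters to gravitomagnetism, and Soffel, Klioner, M\"uller and Biskupek \cite{skmb} fitted a factor multiplying the gravitomagnetic terms to the data. The interpretation of these results was disputed \cite{k07,k08,ciuf}. A nonzero signal from one term does not exclude its cancellation by other terms, and gauge invariance alone does not imply measurability. For example, in the two-body problem an inverse-cube force causes a gauge-invariant advance of the pericenter, yet its effect on the distance is absorbed exactly by a change of the angular momentum.

We show that such hidden degeneracies disappear once a third body is present, and we list all unobservable terms. We are not aware of an earlier result of this kind. The proof draws on three known ideas. The first is the rank test for observability \cite{hk}. The second is that first integrals govern the difference between identifiability from many trajectories and from a single one \cite{opt,opps}. The third is the expansion at high velocities, which Bruns \cite{bruns} used to exclude algebraic integrals and which leads to the X-ray transform in inverse scattering \cite{nov}. Here it is only a device for proving that certain analytic determinants do not vanish identically. The conclusions apply equally to bound, slow orbits.

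\section*{Equations of Motion and Light Time in N-body Problem}

Consider $N\ge3$ point masses with fixed $m_B=G{\rm M}_B>0$. Two of them are the Earth $E$ and the Moon $M$. The others are called outer bodies. Put
\[
\bm R_{BC}=\bm x_B-\bm x_C=R_{BC}\bm n_{BC},\qquad \bm V_{BC}=\bm v_B-\bm v_C,\qquad
\bm r=\bm R_{ME}=r\bm e,\qquad \bm u=\bm V_{ME}.
\]
The Newtonian accelerations are $\bm a_B=-\sum_{C\ne B}m_C\bm R_{BC}/R_{BC}^3$. The reference orbit is barycentric, $\sum m_B\bm x_B=\sum m_B\bm v_B=0$. Its energy and angular momentum are given by
\[
\En=T-W,\qquad T=\frac12\sum_B m_Bv_B^2,\qquad W=\sum_{B<C}\frac{m_Bm_C}{R_{BC}},\qquad \bm S=\sum_B m_B\bm x_B\times\bm v_B .
\]
Let $Z$ be the set of barycentric states with no collision and no outer body on the segment $EM$. It is a connected analytic manifold.

We compare two models whose accelerations differ by $c^{-2}\bm f_B$, where
\begin{equation}\label{f}
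\bm f_B=\sum_{C\ne B}\left(\bm Q_{BC}+\mu_{BC}\frac{\bm R_{BC}}{R_{BC}^3}\right)+\bm F_B .
\end{equation}
The constants $\mu_{BC}$ describe corrections to the masses and violations of the equivalence principle. The velocity-dependent force has ten independent constants for each ordered pair. With the indices $BC$ omitted, it reads
\begin{align}\label{Q}
\bm Q={}&\frac{\bm R}{R^3}\left(k_1V^2+k_2\bm V\cdot\bm v_C+k_3v_C^2\right)
+\frac{\bm V}{R^3}\left(k_4\bm R\cdot\bm V+k_5\bm R\cdot\bm v_C\right)
+\frac{\bm v_C}{R^3}\left(k_6\bm R\cdot\bm V+k_7\bm R\cdot\bm v_C\right)\nonumber\\
&+\frac{\bm R}{R^5}\left[k_8(\bm R\cdot\bm V)^2+k_9(\bm R\cdot\bm V)(\bm R\cdot\bm v_C)+k_{10}(\bm R\cdot\bm v_C)^2\right].
\end{align}
Each $\bm F_B$ is an arbitrary {\it static force}. By this we mean a finite sum of vectors $\bm R_{CD}$, each multiplied by a constant and by integer powers of the mutual distances of total degree $-4$. Scalar products of the vectors $\bm R_{CD}$ can be expressed through distances, so this class includes all terms of order $G^2$ in the EIH equations. No Lagrangian, conservation law or Lorentz invariance is assumed.

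The one-way light times of the two models differ by $c^{-3}(g+b)$, where $b$ is a constant and
\begin{equation}\label{g}
g=\ell_0\ln r+\sum_{C\ {\rm outer}}\left(\ell_C\Lambda_C+g_{EC}\,\bm e\cdot\bm n_{EC}+g_{MC}\,\bm e\cdot\bm n_{MC}\right),\qquad
\Lambda_C=\ln\frac{R_{EC}+R_{MC}+r}{R_{EC}+R_{MC}-r}.
\end{equation}
The constants in (\ref{g}) are independent of those in (\ref{f}). The term $\ell_0\ln r$ comes from the delay in the fields of the Earth and Moon. The laser and the reflector are placed on the line $EM$ at fixed distances from the centers, and errors in these distances are included in the bias $b$. We call the pair $(\bm f,g)$ a {\it deformation}.

The kinematic corrections to the light time and the rate of the terrestrial clock are taken to be the same in both models through order $c^{-2}$, so they cancel in the difference. Hence, to this order, the measured ranges differ by $c^{-2}\Delta(t)$, where
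\begin{equation}\label{Delta}
\Delta=\bm e\cdot(\delta\bm x_M-\delta\bm x_E)+g+b,\qquad
\delta\ddot{\bm x}_B=\sum_C(\delta\bm x_C\cdot\nabla_C)\bm a_B+\bm f_B .
\end{equation}
All coefficients are evaluated on the Newtonian orbit. A deformation is {\it invisible} on that orbit if the bias and the $6N$ initial values of $\delta\bm x_B,\delta\dot{\bm x}_B$ can be chosen so that $\Delta=0$ on some interval around $t=0$.

\section*{The Gauge Freedom and Its Completeness}

Let $\D=\sum_B\bm v_B\cdot\nabla_B$ be the time derivative along uniform motion. Choose constants $\lambda_{BC}$ and a static force $\bm F_0$ common to all bodies, and put $\bm\xi_B=\sum_{C\ne B}\lambda_{BC}m_C\bm n_{BC}$. A {\it gauge deformation} is
\begin{equation}\label{gauge}
\bm f_B=\D^2\bm\xi_B+\sum_C\left[(\bm a_C\cdot\nabla_C)\bm\xi_B-(\bm\xi_C\cdot\nabla_C)\bm a_B\right]+\bm F_0,\qquad
g+b=-\bm e\cdot(\bm\xi_M-\bm\xi_E).
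\end{equation}
It is invisible on every orbit, since $\delta\bm x_B=\bm\xi_B+\iint\bm F_0\,dt\,dt$ solves (\ref{Delta}) with $\Delta=0$. The case $\lambda_{BC}=\lambda_C$ is the spatial transformation of \cite{k09}, and $\bm F_0$ is an acceleration of the origin. Since
\[
\D^2\bm n=-\frac{V^2\bm R}{R^3}-\frac{2(\bm R\cdot\bm V)\bm V}{R^3}+\frac{3(\bm R\cdot\bm V)^2\bm R}{R^5},
\]
the only changes in (\ref{Q}) are
\begin{equation}\label{kshift}
\delta(k_1,k_4,k_8)=\lambda_{BC}m_C\,(-1,-2,3).
\end{equation}

For $N=3$ the barycentric kinetic energy is a quadratic form in the velocities of any two bodies. The class (\ref{f}) then also contains the {\it energy deformations}
\begin{equation}\label{energy}
\bm f_B=(T-W-\En)\sum_{C\ne B}\epsilon_{BC}\frac{\bm R_{BC}}{R_{BC}^3},\qquad g=0,
\end{equation}
where $\epsilon_{BC}$ are constants and $\En$ is the energy of the given orbit. They vanish on that orbit.

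\stmt{Theorem 1}{Let $N\ge3$ and let the masses be positive. There is a set of measure zero in $Z$ such that, for every initial state outside it:
\begin{enumerate}
\item[(i)] if $N\ge4$, a deformation is invisible if and only if it is a gauge deformation;
\item[(ii)] if $N=3$, a deformation is invisible if and only if it is the sum of a gauge deformation and an energy deformation;
\item[(iii)] for the zero deformation, $\Delta=0$ only if $b=0$ and $\delta\bm x_B$ is a Galilean variation, that is, a common translation, boost and rotation.
\end{enumerate}}

The ``if'' statements have just been verified. The next three sections prove the rest. In them, the symbols $\bm a,\bm f,\bm q,\bm F,\bm y,\bm J$ without a body index denote the lunar value minus the terrestrial one.

\section*{Ranging along Straight Lines}

A state in $Z$ defines a uniform motion $\bm x_B+t\bm v_B$, which we call a line. We label pairs of bodies by $p,p'$. A line is {\it admissible} if $\bm S\ne0$ and:
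\begin{enumerate}
\item[(A1)] each $R_p^2(t)$ is a quadratic polynomial with non-real roots, and different pairs have different roots;
\item[(A2)] for $p=EC$ and $p=MC$ with $C$ outer, $\bm r\cdot\bm R_p$ does not vanish at the roots of $R_p^2$, and $\bm R_p(t)$ does not stay in the plane $\Pi$ spanned by $\bm r$ and $\bm u$.
\end{enumerate}
At every configuration in $Z$, almost all velocities give admissible lines. Indeed, the relative velocities of two different pairs are independent variables. A failure of (A1) or (A2) requires $\bm R_p\times\bm V_p=0$, or $V_p^2/R_p^2=V_{p'}^2/R_{p'}^2$, or $\bm u\cdot\bm V_p/V_p^2=\bm r\cdot\bm R_p/R_p^2$, or $\bm V_p\in\Pi$ at $t=0$. None of these is an identity in the velocities, and neither is $\bm S=0$.

Let $K$ be the field of rational functions of the coordinates, velocities and distances. Each element of $K$ is uniquely a sum of products of distinct distances, with coefficients rational in the coordinates and velocities. By (A1) the same holds on an admissible line, with coefficients rational in $t$. We call the term containing $R_p$ alone the $p$-component, and the term containing $R_pR_{p'}$ the $pp'$-component. Under a simultaneous change of sign of all distances, pair forces are odd and static forces are even.

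For a given pair put $\sigma=\bm R\cdot\bm V$, $j^2=(\bm R\times\bm V)^2=V^2R^2-\sigma^2$ and $L=\ln(VR+\sigma)$. Direct differentiation gives $\D L=V/R$ and
\begin{equation}\label{prim}
\D^2R=\frac{j^2}{R^3},\qquad \D^2\frac{\sigma}{R}=-\frac{3j^2\sigma}{R^5},\qquad
\D^2\frac1R=\frac{2V^2}{R^3}-\frac{3j^2}{R^5},\qquad \D^2L=-\frac{V\sigma}{R^3}.
\end{equation}
A loop in the complex $t$-plane that encloses only the two roots of $R_p^2$ restores all distances and all $L_{p'}$ with $p'\ne p$, and changes $L_p$ by $\pm2\pi i$. Thus $1$ and the $L_p$ are linearly independent over the rational functions of $t$ and the distances.

On a Newtonian orbit the third derivative of $r^2/2$ equals
\[
\Theta=\M\bm a,\qquad\mbox{where}\qquad \M\bm h=3\bm u\cdot\bm h+\bm r\cdot\D\bm h .
\]
We write $d\Theta(y)$ for the variation of $\Theta$ under $\delta\bm x_B=\bm y_B(t)$, $\delta\bm v_B=\dot{\bm y}_B(t)$. The function $\Theta$ is the sum of its components $\Theta_p$ for $p=EM,EC,MC$. For $p=EC$ or $MC$,
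\[
\Theta_p=\pm m_C\left[\frac{3\bm u\cdot\bm R_p+\bm r\cdot\bm V_p}{R_p^3}-\frac{3(\bm r\cdot\bm R_p)\sigma_p}{R_p^5}\right].
\]
For a variation that is regular at $R_p=0$ it follows that
\begin{equation}\label{pole}
d\Theta_p=\pm15m_C\frac{(\bm r\cdot\bm R_p)\,\sigma_p\,(\bm R_p\cdot\delta\bm R_p)}{R_p^7}+O(R_p^{-5}).
\end{equation}

\stmt{Lemma 1}{On an admissible line let $p=EC$ or $MC$, and let $\bm h=s(t)\bm R_p/R_p^5+\bm U(t)/R_p^3$, where $s$ and $\bm U$ are real polynomials of degrees at most $2$ and $1$. If $\M\bm h=0$, then $s$ is a constant multiple of $R_p^2$, and $\bm h(t)$ is normal to $\Pi$ for all $t$.}

\pf The leading pole of $\M\bm h$ is $-5(\bm r\cdot\bm R_p)\sigma_ps/R_p^7$. At a root of $R_p^2$, the factors $\bm r\cdot\bm R_p$ and $\sigma_p$ are nonzero by (A2) and (A1). So $s$ vanishes at both roots, which is the first claim. We can now write $\bm h=(\bm U_0+\sigma_p\bm U_1)/R_p^3$ with constant vectors $\bm U_0,\bm U_1$. By (\ref{prim}), $\M\bm h$ is the third derivative of
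\[
(\bm r\cdot\bm U_0)R_p/j_p^2-(\bm r\cdot\bm U_1)L_p/V_p .
\]
This function is therefore a polynomial, which requires $\bm r(t)\cdot\bm U_0=\bm r(t)\cdot\bm U_1=0$ for all $t$.\eop

\stmt{Lemma 2}{On an admissible line let $\bm J_B(t)$ be real polynomials of degree at most $1$. If $\bm r\cdot\bm J=0$ and $d\Theta(J)+b\,\D^3r=0$ with a constant $b$, then $b=0$ and $J$ is Galilean.}

\pf Since $\bm r$ and $\bm u$ are linearly independent, $\bm r\cdot\bm J=0$ implies $\bm J=\bm\omega\times\bm r$ with constant $\bm\omega$. The function $\Theta$ is Galilean invariant, so we may subtract a Galilean variation and assume $\bm J_E=\bm J_M=0$. The $EM$-component then gives $b=0$. The component $p=EC$ gives $\M\bm h=0$ for
\[
\bm h=\frac{\bm J_C}{R_p^3}-\frac{3(\bm R_p\cdot\bm J_C)\bm R_p}{R_p^5}.
\]
By Lemma 1, $\bm R_p\cdot\bm J_C=\alpha R_p^2$ and $\bm J_C-3\alpha\bm R_p=l(t)\bm e_\perp$. Here $\alpha$ is constant, $l$ has degree at most $1$, and $\bm e_\perp$ is normal to $\Pi$. Hence $-2\alpha R_p^2=l(t)\,\bm R_p\cdot\bm e_\perp$. The polynomial $R_p^2$ has no real linear factor, so $\alpha=0$. Then (A2) gives $l=0$ and $\bm J_C=0$.\eop

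\section*{Reduction to Fast Orbits}

A deformation could be invisible on one orbit and visible on others. We must therefore control how the invisible deformations depend on the orbit. We use Bruns' theorem \cite{bruns}, in the form proved by Julliard-Tosel \cite{jt}: {\it in the spatial Newtonian problem of $N\ge3$ positive masses, every first integral that is algebraic in the positions and velocities is an algebraic function of the ten classical integrals.}

We may assume $\En\ne0$. For $N\ge4$ write $\mu_{BC}=\En\eta_{BC}$. For $N=3$ add an energy deformation to make $\mu_{BC}=0$, and put $\eta_{BC}=0$. Let $\theta$ be the collection of the constants $k_i$, $\eta_{BC}$ and the coefficients in $\bm F_B$ and $g$. The space of all $\theta$ has countable dimension, so a complement to the gauge deformations is an increasing union of finite-dimensional spaces $\mathcal V$. Let $\mathcal N(z)\subset\mathcal V$ be the subspace that is invisible on the orbit through $z$. It suffices to prove, for each $\mathcal V$, that $\mathcal N(z)=0$ for almost all $z$.

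Given a line $(\bm x_B,\bm v_B)$, its {\it fast orbit} is the Newtonian orbit with initial state $(\bm x_B,\kappa^{-1/2}\bm v_B)$, where $\kappa>0$ is small. After a rescaling of time it obeys $\ddot{\bm x}_B=\kappa\bm a_B$, and it tends to the line as $\kappa\to0$. In the new time, the force (\ref{f}) becomes
\begin{equation}\label{scaled}
\bm q_B+\kappa\tilde{\bm F}_B,\qquad
\bm q_B=\sum_{C\ne B}\bm q_{BC},\quad \bm q_{BC}=\bm Q_{BC}+\eta_{BC}T\frac{\bm R_{BC}}{R_{BC}^3},\quad
\tilde{\bm F}_B=\bm F_B-W\sum_{C\ne B}\eta_{BC}\frac{\bm R_{BC}}{R_{BC}^3}.
\end{equation}
The quantity $\zeta=\En S^2$ of the original orbit equals $(T-\kappa W)S^2/\kappa^2$ in terms of the data of the line.

Galilean variations do not affect $\Delta$. The remaining freedom in the refit adds to $r\Delta$ a combination of $6N-8$ {\it fitting functions}. Three are the responses to the initial variations $\delta\bm x_M=\bm r$, $\delta\bm v_M=\bm r$ and $\delta\bm v_M=\bm u$. Another $6(N-2)$ are the responses to initial variations of the outer bodies, divided by $\kappa$. The last is $r$, which multiplies the bias.

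All fitting functions are analytic at $\kappa=0$. On an admissible line the limits of the first three span the polynomials of degree at most $2$. The third derivative of a combination of the other limits is $d\Theta(w)+b\,\D^3r$, where $\bm w_B$ is linear in $t$ and $\bm w_E=\bm w_M=0$. By Lemma 2 the limits are independent. Hence some determinant of Taylor coefficients of the fitting functions is nonzero for small $\kappa$. By analyticity it is nonzero almost everywhere on $Z$. This proves part (iii) of Theorem 1.

\stmt{Lemma 3}{Suppose that $\mathcal N(z)\ne0$ on a set of positive measure. Then there is a series $\theta(\zeta)=\theta_0+\theta_1\zeta^{-1}+\cdots$, convergent for large $\zeta$, with constant $\theta_i\in\mathcal V$ and $\theta_0\ne0$, that is invisible on the fast orbits of every admissible line for all small $\kappa$. The coefficients of the fitting functions in the refit are analytic at $\kappa=0$.}

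\pf Invisibility means that all derivatives of $\Delta$ of order at least $1$ vanish at $t=0$. These are linear equations for $\theta$ and the initial variations. Their coefficients lie in $K$, because differentiation removes the logarithms in (\ref{g}). Outside a proper analytic subset, $\mathcal N(z)$ therefore has a constant positive dimension and a reduced echelon basis with entries $\phi\in K$.

The space $\mathcal N(z)$ is constant along orbits and is unchanged by rotations. It is also unchanged by the scaling $\bm x\to\rho\bm x$, $t\to\rho^{3/2}t$, which multiplies every term of $\bm f_B$ by $\rho^{-3}$ at fixed $\theta$ and changes $g$ by a constant. So each $\phi$, extended to all frames by Galilean invariance, is an algebraic first integral with these symmetries. By Bruns' theorem it is locally a function of $\En$ and $S^2$, and by scale invariance a function of $\zeta$ alone. Two functionally dependent elements of $K$ are algebraically dependent, so $\phi$ is an algebraic function of $\zeta$.

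Fix one basis vector. On the fast orbits of almost every line, each of its entries equals, for small $\kappa$, one of finitely many convergent Puiseux series in $1/\zeta$. One choice of these series serves a set of lines of positive measure. Their exponents are integers. Otherwise, subtract the terms preceding the first fractional power $\zeta^\alpha$. The remainder lies in $K$, and its leading homogeneous part in the velocities is a nonzero multiple of $(TS^2)^\alpha$. This is not rational in the velocities, because $T$ is an irreducible quadratic form of rank $3N-3$ and cannot divide $S^2$, which has rank at most $3$. Multiplying the basis vector by a power of $\zeta$ gives $\theta(\zeta)$.

Now form a matrix from the Taylor coefficients in $t$ of the fitting functions and of the signal $r\Delta$ produced by $\theta(\zeta)$ with zero initial variations. Its entries are analytic in $\kappa$ near $0$ and in the line, on the connected set $\bm S\ne0$. Its minors of order $6N-7$ vanish for small $\kappa>0$ on a set of lines of positive measure, hence identically. On an admissible line the fitting functions have a nonzero minor of order $6N-8$ at $\kappa=0$. Cramer's rule completes the proof.\eop

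\section*{Absence of Residual Freedom}

We show that $\theta_0$ in Lemma 3 is a gauge deformation. This contradicts the choice of $\mathcal V$ and proves Theorem 1. Subtracting a constant gauge deformation from $\theta(\zeta)$ preserves its invisibility and the analyticity of the refit, so we do this freely.

Three differentiations of $r\Delta=0$ along a fast orbit give
\begin{equation}\label{master}
\kappa\,d\Theta(\delta x)+3\bm u\cdot\bm f+\bm r\cdot\dot{\bm f}+\frac{d^3}{dt^3}\left[r(g+b)\right]=0 ,
\end{equation}
where $\bm f_B$ is now the rescaled force (\ref{scaled}). By Lemma 3,
\[
\delta\bm x_B=\kappa^{-1}\bm w_B(t)+\bm y_B(t)+O(\kappa),\qquad b=b_0+\kappa b_1+O(\kappa^2),
\]
where $\bm w_B$ is linear in $t$ and $\bm w_E=\bm w_M=0$. These quantities may depend on the line. Since $1/\zeta=O(\kappa^2)$, only $\theta_0$ contributes at orders $\kappa^0$ and $\kappa^1$. Below, $\bm q_{BC}$, $\bm F_B$ and $g$ refer to $\theta_0$.

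\medskip\noindent{\it Step 1. The light time and the action of the outer bodies on the Earth and Moon.}
Use $\lambda_{EC}$ and $\lambda_{MC}$ to set $g_{EC}=g_{MC}=0$. At order $\kappa^0$, equation (\ref{master}) reads
\begin{equation}\label{order0}
d\Theta(w)+\M\bm q+\D^3[r(g+b_0)]=0 .
\end{equation}
Every term except $g\,\D^3r$ is algebraic in $t$, so $g$ is algebraic as well. By Heron's formula, $\Lambda_C$ has a logarithmic singularity, on a suitable sheet, at a zero of $(\bm r\times\bm R_{EC})^2$ where the distances do not vanish. The polynomials $(\bm r\times\bm R_{EC})^2$ and $R_p^2$ are pairwise coprime on the configuration space, so they have no common zeros on a generic line. An algebraic function has no logarithmic singularity. Hence all $\ell_C$ vanish, then $\ell_0=0$, and $g=0$.

For $B=E$ or $M$ and an outer body $C$, the $BC$-component of (\ref{order0}) is $\M\bm h_B=0$, where
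\[
R_{BC}^3\bm h_B=R_{BC}\,\hat{\bm q}_{BC}+m_C\left[\bm w_C-3\bm n_{BC}(\bm n_{BC}\cdot\bm w_C)\right],\qquad \hat{\bm q}_{BC}=R_{BC}^2\bm q_{BC}.
\]
By Lemma 1, $\bm h_B$ is normal to $\Pi$. Take a configuration in which $E,M,C$ are collinear and $\bm n_{EC}=\bm n_{MC}=\bm n$. The terms with $\bm w_C$ then coincide for $B=E$ and $B=M$. So $R_{EC}\hat{\bm q}_{EC}-R_{MC}\hat{\bm q}_{MC}$ is orthogonal to $\bm n$ and $\bm u$. This holds for almost all velocities, hence for all. The vectors $\hat{\bm q}_{BC}$ depend only on $\bm n$ and the velocities, while the ratio $R_{EC}/R_{MC}$ can be varied. Therefore
\begin{equation}\label{orth}
\bm n\cdot\hat{\bm q}_{BC}=\bm u\cdot\hat{\bm q}_{BC}=0,\qquad B=E,M.
\end{equation}

If $N\ge4$, then $T$ can be varied and $\bm u$ is arbitrary at fixed $\bm v_B,\bm v_C$. The first equation in (\ref{orth}) gives $\eta_{BC}=0$, and the second gives $\bm q_{BC}=0$.

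If $N=3$, the first equation gives $\hat{\bm q}_{BC}=\alpha\bm V_\perp+\beta\bm v_{C\perp}$. Here $\perp$ denotes projection orthogonal to $\bm n$, and $\alpha,\beta$ depend only on the velocity components along $\bm n$. The barycentric condition gives $\bm u=s\bm V+s'\bm v_C$ with constants $(s,s')\ne(0,0)$. The second equation then requires $\alpha s=\beta s'=\alpha s'+\beta s=0$. Again $\bm q_{BC}=0$.

The $EC$-components of (\ref{order0}) now give $\bm w_C=0$, as in the proof of Lemma 2. What remains is
\[
\M(\bm q_{ME}-\bm q_{EM})+b_0\D^3r=0 .
\]
Write $\bm q_{ME}-\bm q_{EM}=s(t)\bm r/r^5+\bm U(t)/r^3$ according to (\ref{Q}). At a root of $r^2$, the coefficient of $r^{-5}$ gives $3b_0(\bm r\cdot\bm u)^2=s+3\bm r\cdot\bm U$. There the right side is a quadratic form in $\bm r\cdot\bm u$ and $\bm r\cdot\bm v_E$ with constant real coefficients. So $b_0$ is a fixed polynomial in the ratio $\bm r\cdot\bm v_E/\bm r\cdot\bm u$ taken at the root. As $\bm v_E$ varies at fixed $\bm r,\bm u$, this ratio takes almost all complex values. Since $b_0$ is real, the polynomial is constant. A gauge deformation with $\lambda_{EM}$ alone shifts $b_0$ by a constant and preserves the results of this step. We use it to set $b_0=0$. Then $\M\bm q=0$ identically on $Z$.

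\medskip\noindent{\it Step 2. The remaining pair forces.}
At order $\kappa^1$, equation (\ref{master}) gives
\begin{equation}\label{order1}
d\Theta(y)+b_1\D^3r=-\bm r\cdot\sum_B\left(\bm a_B\cdot\frac{\partial}{\partial\bm v_B}\right)\bm q-\M\tilde{\bm F},\qquad \ddot{\bm y}_B=\bm q_B .
\end{equation}
The right side of the first equation belongs to $K$ and is linear in the velocities.

For each pair, $\bm R-\sigma\bm V/V^2$ is constant on the line, and $\sigma^2=V^2R^2-j^2$. Hence each pair force is a combination of $R^{-3}$, $\sigma R^{-3}$, $R^{-5}$ and $\sigma R^{-5}$ with coefficients constant on the line. By (\ref{prim}),
\begin{equation}\label{y}
\bm y_B=\sum_{D\ne B}\left(\bm X_{BD}+\bm Y_{BD}L_{BD}\right)+\mbox{a linear function of }t .
\end{equation}
Here $R_{BD}\bm X_{BD}$ is a polynomial in $\bm R_{BD}$ and the velocities, divided by powers of $V_{BD}^2$ and $j_{BD}^2$. The vector $\bm X_{BD}$ is covariant under rotations and homogeneous of degree $0$ in $\bm R_{BD}$. Comparing the terms of order $t^{-2}$ in the second derivative as $t\to+\infty$ gives
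\[
\bm Y_{BD}=-\bm q_{BD}\big|_{\bm R_{BD}=\bm V_{BD}} ,
\]
which depends on the velocities alone.

Let $(B,D)$ be an ordered pair not treated in Step 1, so that $B$ is outer or $\{B,D\}=\{E,M\}$. Put $p'=BD$. There is a pair $p$ of the form $EC$ or $MC$ that contains $B$ but not $D$.

The coefficient of $L_{p'}$ in (\ref{order1}) must vanish. By (\ref{pole}), its $p$-component gives $\bm R_p\cdot\bm Y_{BD}=0$ at both roots of $R_p^2$, hence for all $t$. The position $\bm R_p(0)$ is arbitrary, so $\bm Y_{BD}=0$. For $N\ge4$ this also gives $\eta_{BD}=0$, since $T$ can be varied at fixed $\bm v_B,\bm v_D$. Thus all $\eta_{BD}$ vanish and $\bm Q_{BD}=\D^2\bm X_{BD}$.

Next take the $pp'$-component of (\ref{order1}). Neither $b_1$ nor the linear functions in (\ref{y}) contribute to it. Evaluating at $t=0$, we find that
\[
d\Theta_p(X^{p'})+d\Theta_{p'}(X^{p})
\]
is linear in the velocities as a function on $Z$. Here $X^p$ is the displacement by the terms $\bm X$ of the pair $p$, and $\Theta_{p'}=0$ if both members of $p'$ are outer. The second summand is $O(R_p^{-3})$. Multiply by $R_p^7R_{p'}$ and restrict the resulting rational function to a generic complex configuration with $R_p^2=0$. There $\bm r\cdot\bm R_p\ne0$, and (\ref{pole}) shows that
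\[
(\bm R_p\cdot\bm V_p)\,(\bm R_p\cdot R_{p'}\bm X_{BD})
\]
is a linear form in the velocities. The denominator of the second factor involves the velocities only through $\bm V_{p'}$, so it is not divisible by $\bm R_p\cdot\bm V_p$. The linear form must therefore be a multiple of $\bm R_p\cdot\bm V_p$, and the second factor is independent of the velocities.

The vector $\bm R_p$ is independent of $\bm R_{p'}$, and generic null vectors span $\mathbb C^3$. So $\bm X_{BD}$ itself is independent of the velocities. By covariance and homogeneity, $\bm X_{BD}=\lambda_{BD}m_D\bm n_{BD}$ with constant $\lambda_{BD}$. Subtracting these gauge deformations removes all pair forces and keeps $g=0$.

\medskip\noindent{\it Step 3. The static forces.}
Now $\theta_0$ consists only of the $\bm F_B$, and the signal is $O(\kappa)$. Divide the deformation by $\kappa$ and expand its refit as before. At order $\kappa^0$,
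\[
d\Theta(w)+b_0\D^3r+\M\bm F=0 .
\]
The last term is even in the distances and the others are odd. Hence $\M\bm F=0$ identically, and Lemma 2 gives $w=0$, $b_0=0$. The leading order of $r\Delta=0$ and the next order of (\ref{master}) are then
\begin{equation}\label{static}
\bm r\cdot\bm y=0,\qquad d\Theta(y)+\M\bm q^{(1)}+\D^3\left[r(g^{(1)}+b_1)\right]=0,\qquad \ddot{\bm y}_B=\bm F_B ,
\end{equation}
where $\bm q^{(1)}$ and $g^{(1)}$ belong to the deformation $\theta_1/(TS^2)$.

On a generic line, continue (\ref{static}) twice around the boundary of a large half-disk in the upper half of the $t$-plane. Each circuit reverses all distances and leaves $\bm F_B$ unchanged. After two circuits the algebraic terms are restored, $g^{(1)}$ gains a constant, and $\bm y_B$ gains $2\bm J_B$, where
\[
\bm J_B(t)=\int_{-\infty}^{\infty}(t-t')\bm F_B(t')\,dt' .
\]
The arc does not contribute because $\bm F_B=O(t^{-3})$. The increments satisfy the hypotheses of Lemma 2, so $J$ is Galilean. In particular $\dot{\bm J}_B-\dot{\bm J}_D=\bm\omega\times\bm V_{BD}$, and
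\begin{equation}\label{xray}
\int_{-\infty}^\infty(\bm F_B-\bm F_D)\cdot\bm V_{BD}\,dt=0 .
\end{equation}
By continuity this holds on every line with all $\bm R_p\times\bm V_p\ne0$.

Consider the one-form $\Omega=(\bm F_B-\bm F_D)\cdot d\bm R_{BD}$ on a generic affine two-plane in the configuration space. For each $p$, the vector $\bm R_p$ then ranges over a plane that misses the origin. So $\Omega$ is smooth and decays as the inverse cube of the distance, and $d\Omega$ decays as the inverse fourth power. By (\ref{xray}) and Stokes' theorem, $d\Omega$ has zero integral over every half-plane. Its Radon transform vanishes, and hence so do its Fourier transform and $d\Omega$ itself. Such planes are dense, so $\Omega$ is closed on the configuration space.

In coordinates consisting of $\bm R_{BD}$ and the vectors $\bm R_{CD}$ with $C\ne B,D$, closedness says that $\bm F_B-\bm F_D$ depends only on $\bm R_{BD}$. Call this function $\bm\Phi_{BD}$. For three distinct bodies,
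\[
\bm\Phi_{BC}(\bm R_{BC})+\bm\Phi_{CD}(\bm R_{CD})=\bm\Phi_{BD}(\bm R_{BC}+\bm R_{CD}).
\]
The mixed second derivatives show that $\bm\Phi_{BD}$ is affine. It is homogeneous of degree $-3$, so it vanishes. Thus all $\bm F_B$ are equal, and $\theta_0$ is a gauge deformation. Theorem 1 is proved.\eop

\section*{Metric Theories and Gravitomagnetism}

We now apply Theorem 1 to a parameterized point-mass metric of the type used in \cite{will}, with separate coefficients for each body and with no gauge condition. At a field point $\bm x$ put $\bm x-\bm x_C=R_C\bm n_C$, $U_C=m_C/R_C$ and $U=\sum U_C$. Let
\begin{align}\label{metric}
g_{00}&=-1+\frac{2U}{c^2}+\frac{2\Psi}{c^4},\qquad
g_{0i}=-\frac1{c^3}\sum_CU_C\left[P_Cv_C^i+P'_Cn_C^i(\bm n_C\cdot\bm v_C)\right],\nonumber\\
g_{ij}&=\delta_{ij}+\frac2{c^2}\sum_CU_C\left(\gamma_C\delta_{ij}+\gamma'_Cn_C^in_C^j\right),\\
\Psi&=\sum_CU_C\left[A_Cv_C^2+A'_C(\bm n_C\cdot\bm v_C)^2+A''_CR_C\,\bm n_C\cdot\bm a_C\right]-\sum_{C,D}\beta_{CD}U_CU_D\nonumber\\
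&\quad+\sum_{C\ne D}m_Cm_D\left[\frac{\varphi_{CD}}{R_CR_{CD}}+\psi_{CD}\frac{\bm n_C\cdot(\bm n_D-\bm n_{CD})}{R_C^2}\right],\nonumber
\end{align}
with $\beta_{CD}=\beta_{DC}$. Light follows null geodesics. Body $B$ follows a geodesic of the metric from which all terms containing $R_B$ or $\bm n_B$ are deleted. The part of the geodesic Lagrangian that depends on the coefficients is $c^{-2}\mathcal L$, where
\begin{equation}\label{Lag}
\mathcal L=\Psi+\sum_CU_C\left[\gamma_Cv^2+\gamma'_C(\bm n_C\cdot\bm v)^2-P_C\,\bm v\cdot\bm v_C-P'_C(\bm n_C\cdot\bm v)(\bm n_C\cdot\bm v_C)\right].
\end{equation}
The light delay caused by an outer body is
\[
c^{-3}m_C\left[(1+\gamma_C+\gamma'_C)\Lambda_C-\gamma'_C\,\bm e\cdot(\bm n_{MC}-\bm n_{EC})\right].
\]
So the difference of two such models is a deformation of the form (\ref{f})--(\ref{g}).

The transformations of \cite{k09} act as follows. Passing to the spatial coordinates $\bm x+c^{-2}\bm\xi$, with $\bm\xi=\sum\lambda_Cm_C\bm n_C$, adds $-\bm v\cdot d\bm\xi/dt+\sum m_C\bm n_C\cdot(\bm\xi-\bm\xi_C)/R_C^2$ to $\mathcal L$. The transformation of time, which is of order $c^{-4}$, adds the total derivative of $\sum\nu_Cm_C\bm n_C\cdot\bm v_C$. Comparison with (\ref{Lag}) gives
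\begin{align}\label{mg}
\delta\gamma'_C=-\delta\gamma_C=-\delta\beta_{CC}&=\lambda_C,& \delta\psi_{CD}&=\lambda_D,\nonumber\\
\delta A'_C=\delta A''_C=-\delta A_C&=\nu_C,& \delta P'_C=-\delta P_C&=\lambda_C+\nu_C .
\end{align}
The invariant combinations, with $C\ne D$, and their values in general relativity are
\begin{equation}\label{inv}
\begin{array}{lll}
\gamma_C+\gamma'_C=1,\qquad & \Gamma_C\equiv P_C+P'_C=4,\qquad & \beta_{CC}+\gamma'_C=1,\\[2pt]
A_C+A'_C=\frac32, & A_C+A''_C=\frac32, & P'_C-\gamma'_C-A'_C=\frac12,\\[2pt]
\beta_{CD}=1, & \varphi_{CD}=-1, & \psi_{CD}-\gamma'_D=0 .
\end{array}
\end{equation}
The list is complete, because it fixes every coefficient in the gauge $\gamma'_C=P'_C=0$. It has $6N+\frac52N(N-1)$ entries, which is $33$ for the Sun, Earth and Moon.

\stmt{Theorem 2}{Let $N\ge3$ and take an orbit to which Theorem 1 applies. Two metrics (\ref{metric}) give the same lunar range, after adjustment of the initial conditions, the bias and all $\mu_{BC}$, if and only if their invariants (\ref{inv}) agree. The adjustment then has $\mu_{BC}=0$.}

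\pf Metrics with equal invariants differ by (\ref{mg}), which produces a gauge deformation. Conversely, bring both metrics to the gauge $\gamma'_C=P'_C=0$, and let each coefficient now denote the difference of its two values. By Theorem 1 the deformation is a gauge deformation, plus an energy deformation if $N=3$. From (\ref{Lag}),
\[
\bm Q_{BC}=\nabla_B\left\{\frac{m_C}{R_{BC}}\left[\gamma_Cv_B^2-P_C\bm v_B\cdot\bm v_C+A_Cv_C^2+A'_C(\bm n_{BC}\cdot\bm v_C)^2\right]\right\}
+\frac{m_C\,\bm n_{BC}\cdot\bm V_{BC}}{R_{BC}^2}\left(2\gamma_C\bm v_B-P_C\bm v_C\right).
\]
Setting $\bm v_C=0$ gives $(k_1,k_4,k_8)=m_C\gamma_C(-1,2,0)$. Compare this with (\ref{kshift}) and (\ref{energy}). The value of $k_8$ gives $\lambda_{BC}=0$, that of $k_4$ gives $\gamma_C=0$, and that of $k_1$ gives $\epsilon_{BC}=0$. Hence $\mu_{BC}=0$ and $\bm Q_{BC}=0$. The terms linear in $\bm v_B$ give $P_C=0$, and the rest give $A_C=A'_C=0$.

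The static forces $\bm F_B=\nabla\Psi$ must now be the same for all bodies. For distinct $B,C,D$, the component of $\bm F_B$ that contains $R_{BC}R_{CD}$ is
\[
m_Cm_D\nabla_B\left[-A''_C\frac{\bm n_{BC}\cdot\bm n_{CD}}{R_{CD}^2}+\frac{\varphi_{CD}}{R_{BC}R_{CD}}-\psi_{CD}\frac{\bm n_{BC}\cdot\bm n_{CD}}{R_{BC}^2}\right].
\]
Its three terms have degrees $(-1,-2)$, $(-2,-1)$ and $(-3,0)$ in $(\bm R_{BC},\bm R_{CD})$. The same component of $\bm F_D$ is obtained by exchanging $B$ and $D$. It has no term of degree $(-3,0)$, so $\psi_{CD}=0$. In degree $(-1,-2)$ the term of $\bm F_B$ is orthogonal to $\bm n_{BC}$, while that of $\bm F_D$ is parallel to $\bm n_{CD}$. Both must vanish, so $A''_C=\varphi_{CB}=0$.

Only the $\beta$ terms remain. The component of $\bm F_B$ that contains $R_{BC}R_{BD}$ has no counterpart in $\bm F_C$, so $\beta_{CD}=0$ for $C\ne D$. Finally, $\bm F_B=2\sum_{C\ne B}\beta_{CC}m_C^2\bm R_{BC}/R_{BC}^4$, whereas $\bm F_D$ stays finite as $R_{BC}\to0$. So $\beta_{CC}=0$.\eop

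These theorems answer the question left open in \cite{k09}. The vector $U_C[\bm v_C-\bm n_C(\bm n_C\cdot\bm v_C)]$ is a gradient, so the curl of $g_{0i}$ equals
\[
\frac1{c^3}\sum_C\Gamma_Cm_C\frac{\bm n_C\times\bm v_C}{R_C^2}.
\]
By Theorem 2 the lunar range determines the strength $\Gamma_C$ of this field for each body, with every other coefficient free.

In \cite{k09} the gravitomagnetic field is defined differently, as $\bm H_{BC}=m_C\bm V_{BC}\times\bm R_{BC}/(cR_{BC}^3)$. It enters the acceleration as
\[
c^{-1}\left(h\,\bm v_B-h'\bm v_C\right)\times\bm H_{BC},\qquad h=4-2\lambda_C,\qquad h'=3-2\lambda_C .
\]
In the notation of (\ref{Q}), $k_4=m_Ch$ and $k_5=m_C(h-h')$, while the radial force has $k_8=3m_C\lambda_C$. By (\ref{kshift}), the combinations
\begin{equation}\label{hinv}
h+\frac{2k_8}{3m_C},\qquad h'+\frac{2k_8}{3m_C}
\end{equation}
are gauge invariant, and they equal $4$ and $3$ in general relativity. Energy deformations do not affect them. Theorem 1 shows that the range determines both, without the assumption of a metric theory. The same is true of $k_6$ and $k_7$, which change when the term $\bm v_B\times(\bm v_C\times\bm R_{BC})$ of \cite{mnt} is rescaled. A coordinate transformation can thus remove one of the gravitomagnetic terms, as stated in \cite{k09}. However, no adjustment within the class (\ref{f})--(\ref{g}) can hide a wrong value of (\ref{hinv}).

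\section*{Towards a Gauge-Free Lunar Ephemeris}

The results give an exact rule for choosing the parameters of a ranging model.
\begin{enumerate}
\item In a metric model, fix $\lambda_C$ and $\nu_C$, or fit the invariants (\ref{inv}) directly. No further relativistic constraint is needed for $N\ge3$. The inverse-cube example of the first section shows that this fails for $N=2$.
\item In a model with independent force terms, fix $k_8$ for each ordered pair and fix the common static acceleration. For $N=3$ fix the $\mu_{BC}$ as well.
\item Fix the nine Galilean parameters in the initial conditions.
\end{enumerate}
Suppose that $d$ linearly independent parameters of the deformation remain. By Theorems 1 and 2, the partial derivatives of the range with respect to them, the $6N-9$ initial conditions and the bias are linearly independent analytic functions of time. Their determinant at $d+6N-8$ epochs is therefore a nonzero analytic function of the epochs. That many exact ranges, taken at almost any epochs of an arbitrarily short arc, determine all the unknowns in (\ref{Delta}), and fewer cannot.

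The scope of this conclusion is limited in three ways. It concerns point masses at order $c^{-2}$, and it omits figures, tides, rotation and the atmosphere. It holds for almost all initial states, including almost all states in any neighborhood of that of the solar system, but it does not certify an individual orbit. Finally, it gives the rank of the normal equations and no bound on their condition number, so many invariants will be far beyond the reach of millimeter data. Within the model, such a limit is one of sensitivity. The only exact degeneracies are those listed in Theorem 1.

\end{document}
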